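\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Mean dimension of Brody curves]
{An elementary proof of the mean dimension formula for Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mean dimension of the space of Brody curves in $\C P^N$ is $2(N+1)$ times their maximal energy density.
Matsuo and Tsukamoto proved the lower bound, and Tsukamoto proved the upper bound.
We give short proofs of both bounds by working in homogeneous coordinates.
The upper bound is the Schwarz lemma, applied to lifts of norm one on a large circle.
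The lower bound comes from an explicit linear family of perturbations.
No gluing, deformation theory or metric mean dimension is needed.
\end{abstract}

\maketitle

\section{Mean dimension formula}

Fix $N\geq 1$ and write $z=x+\sqrt{-1}y$.
Every holomorphic curve $f:\C\to\C P^N$ has the form $f=[F]$ for a holomorphic map
$F:\C\to\C^{N+1}\setminus\{0\}$, called a \textbf{lift} of $f$.
The \textbf{spherical derivative} $|df|\geq 0$ is given by
\begin{equation}\label{eq:df}
 |df|^2=\frac{1}{2\pi}\Delta\log|F|=\frac{|F\wedge F'|^2}{\pi|F|^4},
\end{equation}
and $f$ is a \textbf{Brody curve} \cite{Brody} if $|df|\leq 1$ everywhere.
With the topology of locally uniform convergence, the Brody curves form a compact space
$\M=\M(\C P^N)$, on which $\C$ acts by translation of the variable.
Gromov \cite{Gromov} asked for the \textbf{mean dimension} $\dim(\M:\C)$ of this action.
Informally, it is the number of real parameters that a Brody curve carries per unit area.

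The answer involves the \textbf{energy density}
\[
 \rho(f):=\lim_{R\to\infty}\frac{1}{\pi R^2}\sup_{a\in\C}\int_{|z-a|<R}|df|^2\,dxdy,
 \qquad \rho(\C P^N):=\sup_{f\in\M}\rho(f).
\]

\begin{theorem}[\textbf{Main theorem}; Matsuo--Tsukamoto \cite{MT}, Tsukamoto \cite{T18}]\label{thm:main}
\[ \dim(\M(\C P^N):\C)=2(N+1)\rho(\C P^N). \]
\end{theorem}

Let us recall how this was reached.
Gromov obtained the upper bound $4N$ by sampling curves on a lattice; see also Eremenko \cite[Theorem 2.5]{Eremenko}.
Tsukamoto \cite{T08} refined the sampling bound to $4N\rho(\C P^N)$.
After the study of elliptic curves in \cite{T09}, Matsuo and Tsukamoto \cite{MT} proved the sharp lower bound.
They make a curve nondegenerate by gluing in infinitely many rational curves, and then deform it by elliptic analysis on $f^*T\C P^N$.
Tsukamoto \cite{T18} proved the sharp upper bound.
His proof combines the metric mean dimension of Lindenstrauss and Weiss \cite{LW}, gluing in families,
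uniform $\bar\partial$-estimates, and the Riemann--Roch formula on large tori.
The later work \cite{T24} on random Brody curves also rests on deformation theory, and we know of no other proof of the formula.

We prove both bounds here, and use none of these tools.
The idea is to work with the lift $F$, for which the problem is linear.

Lattice sampling compares two curves through $F\wedge G$, which grows like $|F||G|$.
It therefore needs $2\rho(\C P^N)$ samples per unit area, each with $N$ complex coordinates.
We compare the curves through $F-G$.
This needs half as many samples, each with $N+1$ coordinates, and that is the count in the theorem.
To give $F-G$ a meaning, we normalize both lifts to have norm one on the circle $|z|=R$.
Then the first $\rho(\C P^N)\pi R^2+o(R^2)$ Taylor coefficients at the origin determine the curve,
up to a small error, on almost all of the disk.

For the lower bound we use the curves $[F+\ell P/q]$.
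Here $\ell$ is a linear combination of the coordinates of $F$, the polynomial $q$ collects the zeros of $\ell$ in a large disk,
and $P$ is a vector of polynomials of slightly smaller degree than $q$.
Jensen's formula counts the parameters.
Degenerate curves need no special treatment in either half of the proof.

Several ingredients have precedents.
Normalizing a lift on the boundary is the classical outer function construction; it is used for another purpose in \cite{DGX}.
Averaging a subharmonic weight over disks of fixed radius is a device from the sampling theory of Berndtsson and Ortega-Cerd\`a \cite{BO}.
Da Costa \cite{Costa} perturbed a homogeneous coordinate of an elliptic curve to get positive mean dimension,
and used the Schwarz lemma to keep the perturbed curves Lipschitz.
The plan of our lower bound, which applies Lemma \ref{lem:ball} to a space of perturbations whose norm is controlled on a bounded region,
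is that of \cite[Section 3]{MT}.
Lemmas \ref{lem:ball} and \ref{lem:energy} are known, and we include their proofs.
The argument of \cite{T18} also bounds the metric mean dimension.
That estimate is not part of Theorem \ref{thm:main}, and we do not reprove it.

\section{Preliminaries}

\subsection{Notations}

We write $D_r(a)$ for the closed disk with center $a$ and radius $r$, and $D_r:=D_r(0)$.
Hermitian products are linear in the first variable.
On $\C P^N$ we use the chordal distance
\begin{equation}\label{eq:chord}
 d([u],[v]):=\frac{|u\wedge v|}{|u||v|}\leq\frac{|u-v|}{|u|}.
\end{equation}
The inequality holds because $u\wedge v=(u-v)\wedge v$.
For curves $f$ and $g$ we put $\dd_R(f,g):=\max_{z\in D_R}d(f(z),g(z))$.
By the Cauchy estimates, $f_j\to f$ in $\M$ implies $|df_j|\to|df|$ locally uniformly.

\subsection{Mean dimension}

A continuous map on a compact metric space $(X,d)$ is an \textbf{$\varepsilon$-embedding} if all its fibers have diameter less than $\varepsilon$.
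The least dimension of a finite simplicial complex that receives an $\varepsilon$-embedding of $X$ is denoted by $\widim_\varepsilon(X,d)$.

By the identity theorem and compactness, $\dd_1$ is a distance that induces the topology of $\M$.
The supremum of its translates by elements of $D_{R-1}$ is $\dd_R$.
So the definition of mean dimension \cite{Gromov,LW} reads
\begin{equation}\label{eq:mdim}
 \dim(\M:\C)=\sup_{\varepsilon>0}\ \lim_{R\to\infty}\frac{\widim_\varepsilon(\M,\dd_R)}{\pi R^2}.
\end{equation}
The limits here and in the definition of $\rho(f)$ exist by the Ornstein--Weiss lemma \cite[pp.~336--338]{Gromov}.

The next lemma is due to Gromov \cite[p.~333]{Gromov}.

\begin{lemma}\label{lem:ball}
Let $B$ be the closed ball of radius $t$ about $0$ in a finite dimensional real normed space $W$.
If $0<\varepsilon<t$, then $\widim_\varepsilon(B,\norm{\cdot})\geq\dim W$.
\end{lemma}

\begin{proof}
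Let $\Pi:B\to Y$ be an $\varepsilon$-embedding into a finite complex.
By compactness we may subdivide $Y$ so that any two points mapped into the same open star are less than $\varepsilon$ apart.
For each vertex $v$ whose open star meets $\Pi(B)$, choose $x_v$ in the preimage of that star.
Set $\varphi(x):=\sum_v\beta_v(\Pi(x))x_v$, where the $\beta_v$ are the barycentric coordinates.
Then $\norm{\varphi(x)-x}<\varepsilon$.
If $\norm{y}\leq t-\varepsilon$, the map $x\mapsto y+x-\varphi(x)$ sends $B$ to itself, so Brouwer's theorem gives $y\in\varphi(B)$.
Thus $\varphi(B)$ has an interior point.
It lies in finitely many affine subspaces of dimension at most $\dim Y$, so $\dim Y\geq\dim W$.
\end{proof}

\subsection{Energy density}

For $r>0$ set
\[ \rho_r:=\max_{f\in\M}\frac{1}{\pi r^2}\int_{D_r}|df|^2\,dxdy. \]
We have $0<\rho_r\leq1$, since $[1:z:0:\dots:0]$ is a nonconstant Brody curve.
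As $\M$ is translation invariant, $\rho_r$ bounds the average of $|df|^2$ over every disk of radius $r$, for every $f\in\M$.

The next lemma is contained in \cite[Theorem 1.3]{T12}.
We prove it with invariant measures, whose relation to $\rho(\C P^N)$ appears in \cite[Section 2]{T24}.

\begin{lemma}\label{lem:energy}
$\displaystyle \inf_{r>0}\rho_r\leq\rho(\C P^N)\leq\liminf_{R\to\infty}\rho_R$.
\end{lemma}

\begin{proof}
The second inequality is immediate from the definitions.
For the first, put $\sigma:=\inf_r\rho_r$, and for $j=1,2,\dots$ let $f_j\in\M$ attain $\rho_j$.
Let $\mu_j$ be the distribution of $f_j(\cdot+a)$ when $a$ is uniformly distributed in $D_j$.
Let $\mu$ be a weak limit point of these probability measures on $\M$.
It is translation invariant, because $D_j$ and any fixed translate of $D_j$ differ by a set of area $O(j)$.
Also $\int|df|^2(0)\,d\mu_j(f)=\rho_j\geq\sigma$.
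By invariance and Fubini's theorem, every $R>0$ satisfies
\[ \int_\M\left(\frac{1}{\pi R^2}\int_{D_R}|df|^2\,dxdy\right)d\mu(f)=\int_\M|df|^2(0)\,d\mu(f)\geq\sigma. \]
The expression in parentheses lies in $[0,1]$, and its upper limit as $R\to\infty$ is at most $\rho(f)\leq\rho(\C P^N)$.
Fatou's lemma gives $\sigma\leq\rho(\C P^N)$.
\end{proof}

\section{Proof of the main theorem}

The theorem follows from two propositions, which are proved in Sections \ref{sec:upper} and \ref{sec:lower}.
The first maps $\M$ to a manifold of the right dimension, with small fibers.

\begin{proposition}\label{prop:upper}
Let $r,R>0$ and $n:=\lceil\pi\rho_rR^2\rceil$.
There is a continuous map $J:\M\to\C P^{(N+1)n-1}$ such that $J(f)=J(g)$ implies
\[ d(f(z),g(z))\leq 2\exp\left(\frac{\pi r^2}{4}-\pi\rho_r(R-|z|)^2\right)\qquad(|z|<R). \]
\end{proposition}

The second maps a ball of the right dimension into $\M$, without shrinking distances too much.

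\begin{proposition}\label{prop:lower}
For each $1<\lambda\leq2$ there are $t>0$ and $C>0$, depending only on $\lambda$ and $N$, with the following property.
For any $f\in\M$, $R>0$ and $T\geq1$ there are a finite dimensional complex normed space $W$ and a continuous map
$\Phi:\{H\in W\mid\norm{H}\leq t\}\to\M$ such that
\begin{gather}
 \dim_\C W\geq(N+1)\left(\int_{D_R}|df|^2\,dxdy-C-\Bigl(1+\frac{2\lambda^2R}{T}\Bigr)^2\right),\label{eq:dimW}\\
 \norm{H_1-H_2}\leq1100\,T\,\dd_{\lambda^3R+14T}\bigl(\Phi(H_1),\Phi(H_2)\bigr).\label{eq:expand}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $r,\varepsilon>0$, and choose $L>0$ with $2\exp(\pi r^2/4-\pi\rho_rL^2)<\varepsilon$.
Proposition \ref{prop:upper}, applied with radius $R+L$, gives an $\varepsilon$-embedding of $(\M,\dd_R)$ into a projective space.
Projective spaces can be triangulated, so
\[ \widim_\varepsilon(\M,\dd_R)\leq2(N+1)\lceil\pi\rho_r(R+L)^2\rceil. \]
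By \eqref{eq:mdim}, $\dim(\M:\C)\leq2(N+1)\rho_r$ for every $r$.
Lemma \ref{lem:energy} now gives $\dim(\M:\C)\leq2(N+1)\rho(\C P^N)$.

For the opposite inequality fix $1<\lambda\leq2$ and $T\geq1$.
Take $t$ and $C$ from Proposition \ref{prop:lower}, and put $\varepsilon:=t/(2200T)$.
Given $R$, apply the proposition to a curve attaining $\rho_R$.
By \eqref{eq:expand}, composing $\Phi$ with an $\varepsilon$-embedding of $(\M,\dd_{\lambda^3R+14T})$
gives a $(t/2)$-embedding of the $t$-ball of $W$.
Lemma \ref{lem:ball} and \eqref{eq:dimW} yield
\[ \widim_\varepsilon(\M,\dd_{\lambda^3R+14T})\geq2(N+1)\left(\pi R^2\rho_R-C-\Bigl(1+\frac{2\lambda^2R}{T}\Bigr)^2\right). \]
Divide by $\pi(\lambda^3R+14T)^2$ and let $R\to\infty$.
Since $\varepsilon$ does not depend on $R$, \eqref{eq:mdim} and Lemma \ref{lem:energy} give
\[ \dim(\M:\C)\geq\frac{2(N+1)}{\lambda^6}\left(\rho(\C P^N)-\frac{4\lambda^4}{\pi T^2}\right). \]
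Finally let $T\to\infty$ and $\lambda\to1$.
\end{proof}

\section{Truncating normalized lifts}\label{sec:upper}

This section proves Proposition \ref{prop:upper}.
A lift $F$ of $f$ over the open disk $|z|<R$ is \textbf{normalized on $D_R$} if $|F|$ extends continuously to $D_R$ with boundary value $1$.
The energy density limits how small such a lift can be inside the disk.

\begin{lemma}\label{lem:lift}
Every $f\in\M$ has a lift $F$ normalized on $D_R$, unique up to a constant factor of modulus one.
For every $r>0$ it satisfies
\begin{equation}\label{eq:lift}
 -\frac{\pi\rho_r}{2}(R^2-|z|^2)-\frac{\pi r^2}{4}\leq\log|F(z)|\leq0\qquad(|z|<R).
\end{equation}
\end{lemma}

\begin{proof}
Let $F_0$ be a lift over $\C$ and $u:=\log|F_0|$.
Let $h$ be the harmonic function in the disk with the same boundary values as $u$, and write $h=\mathrm{Re}\,\psi$ with $\psi$ holomorphic.
Then $F:=e^{-\psi}F_0$ is normalized, and $\log|F|=u-h\leq0$ because $u$ is subharmonic.
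Two normalized lifts differ by a zero-free holomorphic factor whose modulus tends to $1$ at the boundary, and such a factor is constant.

Let $v(z)$ be the average of $u$ over $D_r(z)$.
By \eqref{eq:df}, $u$ is subharmonic and $u-\pi|z|^2/2$ is superharmonic.
The average of $|\cdot|^2$ over $D_r(z)$ is $|z|^2+r^2/2$.
Hence
\[ u\leq v\leq u+\frac{\pi r^2}{4}. \]
Moreover $\Delta v(z)$ is the average of $2\pi|df|^2$ over $D_r(z)$, so $\Delta v\leq2\pi\rho_r$.
Thus the function
\[ v-h+\frac{\pi\rho_r}{2}(R^2-|z|^2) \]
is superharmonic in the disk.
On the boundary it equals $v-u\geq0$, so it is nonnegative throughout.
Since $\log|F|\geq v-h-\pi r^2/4$, the left inequality in \eqref{eq:lift} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $F$ be a lift of $f$ normalized on $D_R$, and set
\[ J(f):=[F(0):F'(0):\dots:F^{(n-1)}(0)]\in\C P^{(N+1)n-1}. \]
This is well defined, since $F(0)\neq0$ and $F$ is unique up to a constant factor.

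To check continuity, let $f_j\to f$, with normalized lifts $F_j$ and $F$.
The function $\log|F_j|-\log|F|$ vanishes on the boundary, and its Laplacian $2\pi(|df_j|^2-|df|^2)$ tends to zero uniformly.
So $|F_j|\to|F|$ by the maximum principle.
By Montel's theorem, every subsequence of $(F_j)$ has a locally uniformly convergent subsequence.
Its limit is a lift of $f$ with norm $|F|$, hence a constant multiple of $F$.
Therefore $J(f_j)\to J(f)$.

Now suppose $J(f)=J(g)$, and let $F$ and $G$ be normalized lifts of $f$ and $g$.
Then $F-cG$ vanishes to order at least $n$ at the origin for some $c\neq0$.
Exchanging $f$ and $g$ if necessary, we may assume $|c|\leq1$, so that $|F-cG|\leq2$.
Put $\tau:=|z|/R<1$.
The Schwarz lemma gives $|F(z)-cG(z)|\leq2\tau^n$.
By \eqref{eq:chord}, \eqref{eq:lift} and $n\geq\pi\rho_rR^2$,
\[
 d(f(z),g(z))\leq\frac{2\tau^n}{|F(z)|}
 \leq2\exp\left(\frac{\pi r^2}{4}+\pi\rho_rR^2\Bigl(\log\tau+\frac{1-\tau^2}{2}\Bigr)\right).
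\]
Since $\log\tau\leq-(1-\tau)-(1-\tau)^2/2$, we have $\log\tau+(1-\tau^2)/2\leq-(1-\tau)^2$.
This is the required estimate.
\end{proof}

\section{Perturbing homogeneous coordinates}\label{sec:lower}

This section proves Proposition \ref{prop:lower}.
Fix $f\in\M$ and a lift $F$ over $\C$.
For an entire map $H:\C\to\C^{N+1}$ put
\[ \norm{H}:=\sup_{z\in\C}\frac{|H(z)|}{|F(z)|}. \]
We first find many $H$ of finite norm.
Then we show that, for small $H$, the curve $[F+H]$ is almost a Brody curve and nearly determines $H$.

\subsection{Constructing bounded perturbations}

\begin{lemma}\label{lem:space}
For each $\lambda>1$ there is $C$, depending only on $\lambda$ and $N$, with the following property.
For every $R>0$ there is a finite dimensional complex vector space $V$ of entire maps $\C\to\C^{N+1}$ such that
\[ \dim_\C V\geq(N+1)\left(\int_{D_R}|df|^2\,dxdy-C\right) \]
and, for every $H\in V$, the function $|H|/|F|$ attains its supremum over $\C$ at a point of $D_{\lambda^2R}$.
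\end{lemma}

\begin{proof}
Put $s:=\lambda R$. For a unit vector $a\in\C^{N+1}$ set
\[
 \ell:=\langle F,a\rangle,\qquad w:=\log\frac{|F|}{|\ell|}\geq0,\qquad
 m(r):=\frac{1}{2\pi}\int_0^{2\pi}w(re^{\sqrt{-1}\theta})\,d\theta.
\]
Fix $z$ and average $w(z)$ over $a$ in the unit sphere.
By unitary invariance the result is the average of $\log(1/|a_0|)$, where $a_0$ is the first coordinate of $a$.
This is a finite constant $c_N$.
So we can choose $a$ with $m(s)\leq c_N$.
In particular $\ell\not\equiv0$.

Let $n(r)$ count the zeros of $\ell$ in $|z|<r$, with multiplicity, and put $n:=n(s)$.
Jensen's formula and \eqref{eq:df} give
\begin{align*}
 c_N\geq m(s)-m(R)&=\int_R^s\left(\int_{D_r}|df|^2\,dxdy-n(r)\right)\frac{dr}{r}\\
 &\geq\left(\int_{D_R}|df|^2\,dxdy-n\right)\log\lambda.
\end{align*}
Let $q$ be the monic polynomial of degree $n$ with these zeros. Define
\[
 k:=\left\lceil\frac{(\lambda+1)c_N}{(\lambda-1)\log\lambda}\right\rceil,\qquad
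 V:=\left\{\frac{\ell P}{q}\ \Bigm|\ P\in\C[z]^{N+1},\ \deg P\leq n-k\right\},
\]
where $V=\{0\}$ if $n<k$.
The elements of $V$ are entire, and $\dim_\C V\geq(N+1)(n-k)$.
So the dimension bound holds with $C:=k+c_N/\log\lambda$.

Let $H=\ell P/q\in V$ be nonzero, and scale it so that the maximum of $|H|/|F|$ on the circle $|z|=s$ is $1$.
It suffices to prove $|H|\leq|F|$ for $|z|\geq\lambda s$.
The map $\Psi:=(z/s)^kP/q$ is holomorphic on $\{|z|\geq s\}\cup\{\infty\}$, so $\log|\Psi|$ is subharmonic there.
On the circle we have $\log|\Psi|\leq w$.
At a point with $|z|\geq\lambda s$, the Poisson kernel of the exterior of $D_s$, taken with respect to $d\theta/2\pi$, is at most
\[ \frac{|z|+s}{|z|-s}\leq\frac{\lambda+1}{\lambda-1}. \]
Since $w\geq0$, it follows that
\[ \log|\Psi(z)|\leq\frac{\lambda+1}{\lambda-1}\,m(s)\leq k\log\lambda\leq k\log\frac{|z|}{s}. \]
Thus $|P/q|\leq1$ at such a point, and $|H|\leq|\ell|\leq|F|$.
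\end{proof}

\subsection{Controlling the perturbed curves}

\begin{lemma}\label{lem:lip}
If $\norm{H}\leq t\leq1/2$, then $g:=[F+H]$ satisfies $|dg|\leq(1+18t)/(1-t)^2$.
\end{lemma}

\begin{proof}
After a translation it is enough to estimate $|dg|(0)$.
On the open unit disk, multiply $F$ and $H$ by a common zero-free holomorphic function so that $F$ is normalized on $D_1$.
Lemma \ref{lem:lift} with $r=R=1$ gives $|F|\leq1$ and $|F(0)|\geq e^{-3\pi/4}$.
Then $|H|\leq t$, and the Cauchy estimate gives $|F'(0)|\leq1$ and $|H'(0)|\leq t$.
At the origin, $G:=F+H$ therefore satisfies $|G|\geq(1-t)|F|$ and
\[ |G\wedge G'|\leq|F\wedge F'|+|F||H'|+|H||F'|+|H||H'|\leq\sqrt{\pi}\,|F|^2+3t|F|. \]
The claim follows from \eqref{eq:df} and $3e^{3\pi/4}/\sqrt{\pi}<18$.
\end{proof}

A perturbation of a lift $G$ by a constant multiple of $G$ does not change the curve.
The next lemma shows that a bounded perturbation with a zero cannot be nearly parallel to $G$ on a large disk, unless it is small.

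\begin{lemma}\label{lem:parallel}
Let $G$ be a lift of a curve $g$ with $|dg|\leq2$, and let $K:\C\to\C^{N+1}$ be entire with $|K|\leq M|G|$.
Let $T\geq1$, and suppose $K$ vanishes at a point $p\in D_T(z_0)$. Then
\[
 \frac{|K(z_0)|}{|G(z_0)|}\leq\frac{M}{6}+121\,T\delta,\qquad\text{where }\
 \delta:=\max_{D_{7T}(z_0)}\frac{|K\wedge G|}{|G|^2}.
\]
\end{lemma}

\begin{proof}
We may assume $z_0=0$.
The smooth function $\phi:=\langle K,G\rangle/|G|^2$ satisfies $|\phi|\leq M$ and $\phi(p)=0$.
We have
\[
 \frac{|K|^2}{|G|^2}=|\phi|^2+\frac{|K\wedge G|^2}{|G|^4},\qquad
 \frac{\partial\phi}{\partial\bar z}=\frac{\langle K,G'\rangle|G|^2-\langle K,G\rangle\langle G,G'\rangle}{|G|^4}.
\]
The last numerator equals $\langle K\wedge G,G'\wedge G\rangle$.
So on $D_{7T}$ we get $|K|/|G|\leq|\phi|+\delta$ and $|\partial\phi/\partial\bar z|\leq\sqrt{\pi}\,|dg|\,\delta\leq4\delta$.
Apply the Cauchy--Pompeiu formula on $D_{7T}$ at the points $0$ and $p$, and subtract:
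\begin{align*}
 \phi(0)={}&\frac{1}{2\pi\sqrt{-1}}\int_{|z|=7T}\phi(z)\left(\frac1z-\frac{1}{z-p}\right)dz\\
 &-\frac{1}{\pi}\int_{D_{7T}}\frac{\partial\phi}{\partial\bar z}\left(\frac1z-\frac{1}{z-p}\right)dxdy.
\end{align*}
On the circle the kernel has modulus at most $T/(7T\cdot6T)$, so the first term is at most $M/6$ in modulus.
Since $D_{7T}\subset D_{8T}(p)$, the second is at most $4\delta(14T+16T)=120T\delta$.
Finally $|K(0)|/|G(0)|\leq|\phi(0)|+\delta$ and $\delta\leq T\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

\begin{proof}
Choose $0<t\leq1/2$ with $(1+18t)/(1-t)^2\leq\lambda$, and take $C$ and $V$ from Lemma \ref{lem:space}.
Let $\Lambda$ be a maximal subset of $D_{\lambda^2R}$ whose points are more than $T$ apart.
Every point of $D_{\lambda^2R}$ is within distance $T$ of $\Lambda$.
The disks of radius $T/2$ about the points of $\Lambda$ are disjoint, so comparing areas gives $\#\Lambda\leq(1+2\lambda^2R/T)^2$.
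Hence
\[ W:=\{H\in V\mid H=0\text{ on }\Lambda\}, \]
with the norm $\norm{\cdot}$, satisfies \eqref{eq:dimW}.
For $H\in W$ with $\norm{H}\leq t$ define
\[ \Phi(H)(z):=[F(z/\lambda)+H(z/\lambda)]. \]
This is a Brody curve by Lemma \ref{lem:lip}.

Take $H_1,H_2\in W$ of norm at most $t$.
Put $G_i:=F+H_i$, $g_i:=[G_i]$ and $K:=H_1-H_2=G_1-G_2$.
Then $|F|/2\leq|G_i|\leq3|F|/2$, so $|K|\leq2\norm{K}\,|G_1|$ everywhere.
By \eqref{eq:chord} we get $d(g_1(z),g_2(z))\leq2\norm{K}$, which shows that $\Phi$ is continuous.

By Lemma \ref{lem:space} there is $z_0\in D_{\lambda^2R}$ with
\[ |K(z_0)|=\norm{K}\,|F(z_0)|\geq\frac23\norm{K}\,|G_1(z_0)|. \]
The map $K$ vanishes at a point of $\Lambda\cap D_T(z_0)$, and $|dg_1|\leq\lambda\leq2$.
Also
\[ \frac{|K\wedge G_1|}{|G_1|^2}=\frac{|G_2|}{|G_1|}\,d(g_1,g_2)\leq3\,d(g_1,g_2). \]
Lemma \ref{lem:parallel} with $G=G_1$ and $M=2\norm{K}$ now gives
\[ \frac23\norm{K}\leq\frac13\norm{K}+363\,T\,\dd_{\lambda^2R+7T}(g_1,g_2). \]
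The last distance equals $\dd_{\lambda^3R+7\lambda T}(\Phi(H_1),\Phi(H_2))$.
Since $7\lambda\leq14$ and $3\cdot363<1100$, this proves \eqref{eq:expand}.
\end{proof}

\end{document}
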